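# Supersaturation for the Fano plane with a cubic number of extra edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mubayi proved that a triple system with $q\le\varepsilon n^2$ edges more than the Turán number of the Fano plane contains at least $q\,c(n)$ Fano planes, where $c(n)$ is the least number created by one extra edge. His bound is attained only for $q\le n$. We extend it to all $q\le \varepsilon n^3$ and find the next two terms of the minimum. We determine the minimum exactly for all $q\le n^2/640$. We also show that the minimum Fano density at edge density $\frac34+\delta$ is $\frac{35}{16}\delta+\frac{21}{4}\delta^2+O(\delta^{4.4})$.

## 1. Introduction

We identify a 3-graph $H$ with its edge set and write $N(H)$ for its number of Fano planes. For a vertex partition $X\cup Y$, let $K(X,Y)$ consist of all triples meeting both parts. The partition is *balanced* if the part sizes differ by at most one. Let $p(n)=|K(X,Y)|$ for a balanced partition of $n$ vertices.

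Füredi and Simonovits [FS] and Keevash and Sudakov [KS] proved that $p(n)$ is the Turán number of the Fano plane for large $n$. Put
$$h(n,q)=\min\{N(H): H\text{ has $n$ vertices and $p(n)+q$ edges}\},$$
and call a 3-graph attaining this minimum *optimal*. The least number of Fano planes created by adding one triple to a balanced $K(X,Y)$ is
$$c(n)=6\binom{\lfloor n/2\rfloor}{4}+6(\lceil n/2\rceil-3)\binom{\lfloor n/2\rfloor}{3}.$$
Let $\alpha(v)=v,\ v-1,\ v-2,\ v-2$ for $v\equiv0,1,2,3\pmod 4$, respectively. Put $q_0(n)=2\alpha(n/2)$ for even $n$ and $q_0(n)=\alpha(\lceil n/2\rceil)$ for odd $n$.

### Previous results

Mubayi [M] proved that, for a small constant $\varepsilon>0$ and large $n$,
$$h(n,q)\ge q\,c(n)\qquad(1\le q\le\varepsilon n^2),$$
with equality exactly when $q\le q_0(n)$. He also showed that $h(n,q)\sim q\,c(n)$ for $q=o(n^2)$. To my knowledge these remain the best results for the Fano plane.

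Later work shows that such inequalities are not automatic. Mubayi's general conjecture for stable graphs and hypergraphs is false [MY, LLLW, ZLTH]. Zhang, Liu, Hong, Wang and Hu [ZLHWH] studied 3-uniform expansions of colour-critical graphs of chromatic number at least five. They proved that adding edges to the extremal 3-graph is optimal for $q\le\varepsilon n^2$, and for $q\le\varepsilon n^{5/2}$ in special cases. They also found expansions for which the analogue of Mubayi's inequality fails at $q=\Theta(n^2)$.

### New results

The first theorem is an analogue for the Fano plane of the Lovász–Simonovits theorem on cliques [LS]. Its range of $q$ has the largest possible order of magnitude.

**Theorem 1.** *There are $\varepsilon>0$ and $n_0$ such that the following hold for $n\ge n_0$ and $1\le q\le\varepsilon n^3$.*

*(a) Every optimal 3-graph contains $K(X,Y)$ for some partition $X\cup Y$ of its vertex set.*

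*(b) We have $h(n,q)\ge q\,c(n)$, with equality if and only if $q\le q_0(n)$.*

*(c) With $\kappa_n=-1/8$ for even $n$ and $\kappa_n=1/16$ for odd $n$,*
$$h(n,q)=q\,c(n)+\tfrac98\,nq^2+\kappa_n n^3q+O\!\left(n^5+q^4/n^5\right).$$

Next we extend the range in which $h(n,q)$ is known exactly from linear to quadratic. Two triples *conflict* if they share exactly one vertex. Let $P(A)$ be the number of conflicting pairs in a 3-graph $A$. Let $r(v,a)$ be the minimum of $P(A)$ over 3-graphs with $v$ vertices and $a$ edges.

**Theorem 2.** *Let $n$ be large, $v=\lceil n/2\rceil$ and $1\le q\le n^2/640$. Then*
$$h(n,q)=q\,c(n)+2\binom{\lfloor n/2\rfloor}{2}\cdot\begin{cases}r(v,q),& n\text{ odd},\\[2pt] \min\limits_{0\le a\le q}\big(r(v,a)+r(v,q-a)\big),& n\text{ even}.\end{cases}$$

The next theorem gives every value of $r$ that occurs here.

**Theorem 3.** *Let $v$ be large and $0\le a\le v^2/160$.*

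*(i) If $a\le\alpha(v)$, then $r(v,a)=0$.*

*(ii) If $\alpha(v)<a<2v-8$, then $r(v,a)=a-v+4$, except that for $v\equiv1,2\pmod4$ we have $r(v,\alpha(v)+1)=2$ and $r(v,\alpha(v)+2)=3$.*

*(iii) If $a\ge 2v-8$, write $a=k(v-2k)+j$ with $2\le k\le v/150$ and $0\le j<v-4k-2$. Then*
$$r(v,a)=(v-2k)\binom k2+kj+\min\{2kj,\ k(k+1)\}.$$

Part (i) is classical. The function $r$ has been studied by Pushnyakov, Raigorodskii, Shubin and others as an edge count in subgraphs of a Johnson graph. Its asymptotics are known for $v\ll a\ll v^2$ and for $a\gg v^2$; see Kupavskii and Shubin [KSh] and the references there. The exact result of [KSh] concerns larger uniformities and does not cover this case.

Finally we consider edge densities above $3/4$. Let $g(\delta)$ denote either the lower or the upper limit, as $n\to\infty$, of
$$h\big(n,\lfloor\delta\tbinom n3\rfloor\big)\big/\big(30\tbinom n7\big).$$
The denominator counts the Fano planes in the complete 3-graph.

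The *Pasch configuration* $\Pi$ is the Fano plane with one point deleted. It has six vertices and four edges. For a 3-graph $G$ with at least one edge, put $\rho(G)=6|G|/|V(G)|^3$, and let $t(G)$ be the probability that a random map $V(\Pi)\to V(G)$ is a homomorphism. The *Sidorenko exponent* of $\Pi$ (cf. [CLS, NS]) is
$$\sigma=\sup_G\frac{\log t(G)}{\log\rho(G)}.$$

**Theorem 4.** *We have $4.4<\sigma\le8$ and, as $\delta\to0^+$,*
$$g(\delta)=\tfrac{35}{16}\,\delta+\tfrac{21}{4}\,\delta^2+\delta^{\sigma+o(1)}.$$

As in [M], we start from the removal lemma and stability. The local modifications in Section 3 follow the method of [LS] and of Pikhurko and Yilma [PY]; a similar condition on vertex links appears in [ZLHWH]. Beyond $q\approx n^2$, unbalancing the partition makes the added edges substantially cheaper. We use an eigenvalue bound to show that the Fano planes containing two added edges, together with the lost crossing edges, outweigh this gain.

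## 2. Preliminaries

Write $m=n/2$ and $c=c(n)$. All constants in $O(\cdot)$ are absolute unless stated otherwise.

In Sections 3 and 4 we work along an arbitrary sequence with $n\to\infty$ and $1\le q=o(n^3)$. This suffices: if no suitable $\varepsilon$ and $n_0$ existed, there would be such a sequence of counterexamples.

The hypergraph removal lemma [G, NRS, RS] says that a 3-graph with $o(n^7)$ Fano planes can be made Fano-free by deleting $o(n^3)$ edges. The stability theorem [FS, KS] says that a Fano-free 3-graph with $p(n)-o(n^3)$ edges differs from a balanced $K(X,Y)$ in $o(n^3)$ edges.

Any two lines of a Fano plane conflict. We also use the following elementary counts.

- A triple and four further points extend to a Fano plane in six ways.
- A conflicting pair and two further points extend in two ways. In particular, a conflicting pair lies in at most $n^2$ Fano planes.
- A Pasch configuration and one further point extend in one way.

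Let $Q(A)$ be the number of Pasch configurations in $A$. The last count gives $N(A)\le |V(A)|\,Q(A)$.

Define the polynomial
$$f(y)=6\binom y4+6(n-y-3)\binom y3,$$
so that $c=f(\lfloor m\rfloor)$. For $y=(1+o(1))m$ we have
$$f(y)=(\tfrac54+o(1))m^4,\qquad f'(y)=(3+o(1))m^3,\qquad f''(y)=O(m^2).\tag{1}$$
Moreover $f'(m)=3m^3+O(m^2)$.

**Lemma 5.** *Let $|X|=x$, $|Y|=y$ and $x+y=n$. If $H=K(X,Y)\cup A\cup B$ with $A\subseteq\binom X3$ and $B\subseteq\binom Y3$, then*
$$\begin{aligned}N(H)={}&f(y)|A|+f(x)|B|+y(y-1)P(A)+x(x-1)P(B)\\&+yQ(A)+xQ(B)+N(A)+N(B).\end{aligned}\tag{2}$$

*Proof.* If the points of a Fano plane are split $4+3$, exactly one line lies inside a part. A given triple in $X$ is this line exactly when three or four of the other points lie in $Y$, which gives $f(y)$ planes.

For the splits $5+2$, $6+1$ and $7+0$, the lines inside a part form a conflicting pair, a Pasch configuration and the whole plane, respectively. Now apply the counts above. ∎

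**Lemma 6.** *A 3-graph $A$ with $v\ge18$ vertices and $a$ edges satisfies*
$$P(A)\ge\frac{9}{2v}\Big(1-\frac3v\Big)a^2-va.$$

*Proof.* The conflict graph on all $\binom v3$ triples is the distance-two graph of the Johnson scheme $J(v,3)$. Its eigenvalues are given by the Eberlein polynomials [D]:
$$\lambda_0=3\binom{v-3}2,\qquad \lambda_1=\frac{(v-4)(v-9)}2,\qquad\lambda_2=11-2v,\qquad\lambda_3=3.$$
Here $\lambda_0$ belongs to the constant vector and $\lambda_2$ is the smallest. Split the indicator vector of $A$ into its constant part and an orthogonal part. This gives
$$2P(A)\ge\frac{\lambda_0-\lambda_2}{\binom v3}\,a^2+\lambda_2a=\frac9v\Big(1-\frac{8}{3(v-2)}\Big)a^2-(2v-11)a,$$
which implies the lemma. ∎

## 3. The structure of optimal 3-graphs

The following proposition proves Theorem 1(a).

**Proposition 7.** *If $1\le q=o(n^3)$ and $n$ is large, then every optimal $H$ contains a spanning $K(X,Y)$ with $|X|,|Y|=m+o(n)$.*

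*Proof.* Adding any $q$ triples to a balanced complete bipartite 3-graph shows that $N(H)\le qn^4=o(n^7)$. By removal and stability, there is a balanced partition $X\cup Y$ such that $K=K(X,Y)$ satisfies $|H\triangle K|=o(n^3)$.

**Step 1: adding an edge cheaply.** Let $H'$ be any 3-graph with $|H'\triangle K|=o(n^3)$. Only $o(n^7)$ Fano planes of the complete 3-graph contain an edge of $H'\setminus K$. There are $\Theta(n^3)$ non-edges of $H'$ inside $X$, so one of them lies in only $o(n^4)$ of these planes. Adding it to $H'$ creates at most
$$f(|Y|)+o(n^4)=(\tfrac54+o(1))m^4$$
Fano planes.

**Step 2: planes through a vertex.** Suppose the link of a vertex $u$ has $\xi m^2$ pairs inside $X$, $\eta m^2$ pairs between $X$ and $Y$, and $\zeta m^2$ pairs inside $Y$. We claim that $u$ lies in $\Phi m^6+o(n^6)$ Fano planes, where
$$\Phi=\xi\zeta(\xi+2\eta+\zeta).$$
The estimate is uniform in $u$, and it remains valid if the link of $u$ is replaced by any other graph.

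A plane through $u$ is given by three disjoint pairs in the link, together with one of the two Pasch configurations formed by their eight transversals. Each triple avoiding $u$ lies in $O(n^3)$ planes through $u$. So, with error $o(n^6)$, we may test the transversals for membership in $K$ instead of $H$.

If one pair lies inside $X$ and another inside $Y$, then both Pasch configurations lie in $K$. If no pair lies inside $X$, then neither does, since otherwise placing $u$ in $X$ would properly 2-colour the Fano plane. The same holds if no pair lies inside $Y$. The count is therefore
$$2\big(\tfrac12\xi^2\zeta+\xi\eta\zeta+\tfrac12\xi\zeta^2\big)m^6+o(n^6),$$
as claimed.

**Step 3: every vertex fits one side.** Put $\theta=\xi+\eta+\zeta-\frac32$. Replace the link of $u$ by all pairs that avoid $u$ and meet $Y$. The number of edges drops by $(\theta+o(1))m^2$, and by Step 2 the number of planes drops by $(\Phi+o(1))m^6$.

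Restore the number of edges, either by deleting edges or by applying Step 1 $O(n^2)$ times. Since $H$ is optimal,
$$\Phi\le\tfrac54\max\{\theta,0\}+o(1).\tag{3}$$

On the other hand,
$$\Phi>\tfrac54\max\{\theta,0\}\qquad\text{whenever }0<\xi,\zeta\le\tfrac12\text{ and }0\le\eta\le1.\tag{4}$$
This is clear if $\theta\le0$, so let $\theta>0$. Since $2\xi\zeta<\frac54$, the function $\Phi-\frac54\theta$ decreases in $\eta$, and we may take $\eta=1$. Then $(\frac12-\xi)(\frac12-\zeta)\ge0$ gives $\xi\zeta\ge\theta/2$. Hence $\Phi\ge\frac\theta2(\frac52+\theta)>\frac54\theta$, proving (4).

By (3), (4) and compactness, $\min\{\xi,\zeta\}=o(1)$ uniformly in $u$.

Define a new partition by putting $u$ in the first part if $\xi\le\zeta$, and in the second part otherwise. Only $o(n)$ vertices change sides, because $|H\triangle K|=o(n^3)$. From now on $X,Y,K$ refer to the new partition. Put $W=H\setminus K$ and $M=K\setminus H$. The maximum vertex degree of $W$ satisfies $\Delta(W)=o(n^2)$. Also $|W|>|M|$, since $|H|>p(n)\ge|K|$.

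**Step 4: no crossing triple is missing.** Suppose that $e_0\in M$. Every plane through $e_0$ in $H\cup\{e_0\}$ contains an edge of $W$, and that edge conflicts with $e_0$. So there are at most $3\Delta(W)n^2=o(n^4)$ such planes. Exchanging an edge of $H$ for $e_0$ cannot decrease $N(H)$. Hence every edge of $H$ lies in only $o(n^4)$ planes of $H$.

Let $e\in W$. There are $(\frac54+o(1))m^4$ planes in $K\cup\{e\}$, and all contain $e$. All but $o(n^4)$ of them must contain a member of $M$. Such a member conflicts with $e$ and accounts for at most $n^2$ of these planes. So some vertex of $e$ has $M$-degree at least $(\frac5{192}-o(1))n^2\ge n^2/40$.

At most $120|M|/n^2$ vertices have such a large $M$-degree, and every edge of $W$ contains one of them. Therefore
$$|W|\le120|M|\,\Delta(W)/n^2=o(|M|),$$
contradicting $|W|>|M|$. Thus $M=\emptyset$. ∎

## 4. Proof of Theorem 1(b) and (c)

Let $H=K(X,Y)\cup A\cup B$ be optimal, as in Proposition 7 and Lemma 5. Write
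$$x=m+s,\qquad y=m-s,\qquad a=|A|,\qquad b=|B|,$$
where $0\le s=o(n)$. Put $s_0=m-\lfloor m\rfloor$. Since $|K(X,Y)|=(m-1)(m^2-s^2)$, we have
$$T:=a+b=q+(m-1)(s^2-s_0^2).\tag{5}$$
In particular $q\le T=o(m^3)$.

### 4.1 The linear bound

Suppose first that the partition is unbalanced, so that $j=s-s_0$ is a positive integer. Then $T\ge q+(m-1)j^2$. By (1), $f(x)\ge c$ and $f(y)\ge c-(3+o(1))m^3j$.

Put $\gamma=a/m^2$. Keep only the first three terms of (2) and apply Lemma 6 to $A$. This gives
$$\frac{N(H)-qc}{m^5}\ge\tfrac54j^2-3j\gamma+\tfrac92\gamma^2-\gamma-o(j^2+\gamma^2).$$
Now $\gamma\le j\gamma$, and the form $j^2-4j\gamma+\frac92\gamma^2$ is positive definite. Hence
$$N(H)\ge qc+m^5/4\qquad\text{if the partition is unbalanced.}\tag{6}$$

If the partition is balanced, then $a+b=q$ and $f(x)\ge f(y)=c$, so (2) gives $N(H)\ge qc$. Equality holds exactly when $A$ and $B$ are conflict-free and, for odd $n$, $B=\emptyset$. The largest conflict-free 3-graph on $v$ vertices has $\alpha(v)$ edges, as recalled in Section 5.1. So equality is attainable exactly when $q\le q_0(n)$. This proves (b).

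### 4.2 The lower bound in (c)

Write $a=T/2+w$ and $b=T/2-w$. We have $y^2/x=m-3s+O(s^2/m)$ and $x^2/y=m+3s+O(s^2/m)$. Together with (1), this gives
$$\begin{aligned}
f(y)a+f(x)b&=f(m)T-2f'(m)sw+O(m^2s^2T),\\
\frac{y^2}{x}a^2+\frac{x^2}{y}b^2&=m\Big(\frac{T^2}2+2w^2\Big)-6sTw+O(s^2T^2/m),\\
xy^2a+x^2yb&=xy(mT-2sw)\le m^3T+2m^2s|w|.
\end{aligned}$$
Lemma 6 gives $y(y-1)P(A)\ge\frac92\frac{y^2}xa^2-xy^2a-O(a^2)$, and similarly for $B$. Substituting into (2) and using $T=o(m^3)$, we obtain
$$\begin{aligned}N(H)-yQ(A)-xQ(B)\ge{}&(f(m)-m^3)T+\big(\tfrac94m-O(1)\big)T^2\\&+9mw^2-(6+o(1))m^3s|w|-o(m^5s^2).\end{aligned}$$
By (5), the right side is at least
$$(f(m)-m^3)q+\tfrac94mq^2-O(m^5+q^2)+\Big[(\tfrac54-o(1))m^5s^2-(6+o(1))m^3s|w|+9mw^2\Big].$$
The bracket is nonnegative, because $6^2<4\cdot\frac54\cdot9$.

Since $f(m)=c+3s_0m^3+O(m^2)$, we have
$$(f(m)-m^3)q+\tfrac94mq^2=qc+\tfrac98nq^2+\kappa_nn^3q+O(n^5).\tag{7}$$
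Therefore
$$N(H)\ge qc+\tfrac98nq^2+\kappa_nn^3q+yQ(A)+xQ(B)-O(n^5+q^2).\tag{8}$$
As $q^2\le n^5+q^4/n^5$, this proves the lower bound in (c).

### 4.3 The upper bound in (c)

**Lemma 8.** *For large $v$ and $0\le a\le v^3/20$, there is a 3-graph $A$ with $v$ vertices and $a$ edges such that*
$$P(A)\le\frac{9a^2}{2v}-va+O(v^3),\qquad Q(A)=O(v^4+a^4/v^6).$$

*Proof.* Assume $a>0$ and put $\ell=\lceil3a/(v(v-2))\rceil\le v/5$. Choose a uniformly random sequence of distinct elements $d_1,\dots,d_\ell$ of $\{1,\dots,\lfloor(v-1)/2\rfloor\}$. For $0\le i\le\ell$, let $G_i$ be the Cayley graph on $\mathbb Z_v$ with generators $\pm d_1,\dots,\pm d_i$.

For $k\in\{3,4\}$, a $k$-cycle in $G_\ell$ is given by a starting vertex and a relation $\pm d_{i_1}\pm\dots\pm d_{i_k}=0$. If some index occurs exactly once, the relation holds with probability $O(1/v)$. There are only $O(\ell^{k-2})$ other index sequences. By Markov's inequality we can fix the $d_i$ so that $G_\ell$ has $O(\ell^3+v\ell)$ triangles and $O(\ell^4+v\ell^2)$ four-cycles.

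Let $A_i$ consist of all triples containing an edge of $G_i$. It is vertex-transitive, and $iv(v-2)/3\le|A_i|\le iv^2$. So we can choose $i<\ell$ and $A$ with $A_i\subseteq A\subseteq A_{i+1}$ and $|A|=a$.

*Conflicts.* The 3-graph $A_{i+1}\setminus A_i$ is regular and has at most $v^2$ edges. So the vertex degrees of $A$ differ by at most $3v$, and
$$\sum_u\deg(u)^2\le9a^2/v+O(v^3).$$
Each of the $iv$ edges of $G_i$ has codegree $v-2$ in $A$, and $i\ge a/v^2-1$. Summing over vertex pairs $S$, we get $\sum_S\deg(S)^2\ge va-O(v^3)$. The bound on $P(A)$ now follows from the identity
$$P(A)=\sum_u\binom{\deg(u)}2-2\sum_S\binom{\deg(S)}2=\frac12\sum_u\deg(u)^2-\sum_S\deg(S)^2+\frac32a.$$

*Pasch configurations.* In each triple of a Pasch configuration of $A$, choose an edge of $G_\ell$. This gives four distinct pairs on six vertices. They form a forest with two components, a triangle plus an edge, or a four-cycle. These three cases account for
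$$O(v^2\ell^4),\qquad O\big((\ell^3+v\ell)v^2\ell\big),\qquad O\big((\ell^4+v\ell^2)v^2\big)$$
configurations, respectively. The total is $O(v^2\ell^4+v^4)=O(v^4+a^4/v^6)$. ∎

Take a balanced partition, and use Lemma 8 to place $\lceil q/2\rceil$ and $\lfloor q/2\rfloor$ triples in its parts. In (2):

- the first two terms sum to $f(m)q+O(n^5)$;
- the next two sum to at most $\frac94mq^2-m^3q+O(n^5+q^2)$;
- the last four sum to $O(n^5+q^4/n^5)$.

By (7), this completes the proof of Theorem 1. ∎

## 5. The exact results

### 5.1 Conflict-free 3-graphs and closed pairs

In a conflict-free 3-graph, sharing at least two vertices is an equivalence relation on the edges. So every component is of one of the following types. The *deficit* of a component is its number of vertices minus its number of edges.

- $K_4$, all four triples on four vertices, with deficit $0$.
- $K_4^-$, three triples on four vertices, with deficit $1$. Their common vertex is the *apex*.
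- An isolated vertex, with deficit $1$.
- A *sunflower*, that is, one or more triples through a common pair, with deficit $2$. The pair is the *core* and the other vertices are the *petals*.

Hence the largest conflict-free 3-graph on $v$ vertices has $\alpha(v)$ edges. This gives Theorem 3(i).

Call a pair of vertices *closed* in a 3-graph $A$ if no edge contains exactly one of them. Let $A$ have $v$ vertices. We need three facts.

**(F1)** If a pair has codegree $D$, then an edge containing exactly one of its vertices conflicts with at least $D-2$ edges through the pair.

**(F2)** A pair of codegree at least $2$ is disjoint from every closed pair other than itself.

**(F3)** If $A$ has $t$ disjoint closed pairs, then $P(A)\ge k|A|-\binom{k+1}2(v-2t)$ for every integer $k\ge0$.

The first two are immediate. For (F3), consider a conflict-free subfamily of $A$. A nontrivial component meeting one of the $t$ pairs is a sunflower with that pair as core, and its petals avoid all $t$ pairs. So the subfamily has at most $v-2t$ edges.

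By Turán's theorem applied to the conflict graph, $P(A)\ge\sum_{i=1}^{v-2t}\binom{b_i}2$ for some nonnegative integers $b_i$ with sum $|A|$. Now (F3) follows from $\binom b2\ge kb-\binom{k+1}2$, which holds for all integers $b$, with equality for $b\in\{k,k+1\}$.

### 5.2 Constructions

For $k\ge1$ put $\beta=k(5k+1)/2$ and
$$L_1(a)=3ka-\beta(v-2k),\qquad L_2(a)=ka-\binom{k+1}2(v-2k-2).$$
If $a=k(v-2k)+j$, then
$$L_1(a)=(v-2k)\binom k2+3kj,\qquad L_2(a)=(v-2k)\binom k2+kj+k(k+1).$$
So Theorem 3(iii) states that $r(v,a)=\min\{L_1(a),L_2(a)\}$. The intervals $k(v-2k)\le a<(k+1)(v-2k-2)$ with $2\le k\le v/150$ cover $[2v-8,\,v^2/160]$, so the representation of $a$ in the theorem exists.

The upper bounds come from three constructions.

1. Take $k+1$ disjoint pairs. Join each remaining vertex to $k$ or $k+1$ of them, so that there are $a$ triples in total. This gives $L_2(a)$ conflicts. For $k=1$ the number is $a-v+4$.
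2. If $L_1(a)<L_2(a)$, then $j\le k$. Take $k$ disjoint pairs, join each to all the other $v-2k$ vertices, and add $j$ disjoint triples on those vertices. This gives $L_1(a)$ conflicts.
3. For the exceptions in (ii), take five or six of the triples through one vertex of a five-element set. They have two or three conflicts, respectively. Add disjoint copies of $K_4$, and one isolated vertex if $v\equiv2\pmod4$.

A Pasch configuration is connected, has six vertices, and cannot use a vertex of a closed pair. Hence **all these constructions are Pasch-free**, as is every conflict-free 3-graph.

### 5.3 The lower bound in Theorem 3(iii)

**Lemma 9.** *If $k\ge2$ and $v\ge150k$, then every 3-graph $A$ on $v$ vertices satisfies $P(A)\ge\min\{L_1(|A|),L_2(|A|)\}$.*

*Proof.* Take a counterexample with the fewest edges. Each edge has fewer than $3k$ conflicts, since otherwise deleting it would leave a counterexample.

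Let $\mathcal C$ be the family of pairs of codegree at least $3k+2$, and let $t_0$ be their number. By (F1) and (F2), these pairs are closed and disjoint.

A vertex $u$ outside these pairs has degree at most $9k$. To see this, fix an edge through $u$. At most $6k$ other edges through $u$ share a second vertex with it, and at most $3k-1$ conflict with it.

*Cleaning.* While some pair $S\notin\mathcal C$ has codegree at least $k+2$, delete all edges containing exactly one vertex of $S$ and add $S$ to $\mathcal C$. By (F2), the pairs in $\mathcal C$ remain disjoint and closed. Each step deletes at most $18k$ edges. By (F1), each deleted edge conflicts with at least $k$ edges that survive the step.

Let $A'$ be the final 3-graph and $t$ the final size of $\mathcal C$. Then
$$P(A)\ge P(A')+k(|A|-|A'|),\qquad|A|-|A'|\le18k(t-t_0).\tag{9}$$
If $t\ge k+1$, then (F3) and (9) give $P(A)\ge L_2(|A|)$, a contradiction. So $t\le k$.

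*Counting by links.* Let $U$ be the set of $v-2t$ vertices outside the pairs of $\mathcal C$. Every edge of $A'$ either lies in $U$ or consists of a pair of $\mathcal C$ and a vertex of $U$. The link of $u\in U$ consists of $b_u\le k$ pairs of $\mathcal C$ and a graph on $U$ of maximum degree at most $k+1$. Let this graph have $d_u$ edges and $\psi_u$ pairs of disjoint edges. Then
$$|A'|=\sum_{u\in U}\Big(b_u+\frac{d_u}3\Big),\qquad P(A')=\sum_{u\in U}\Big(\binom{b_u}2+b_ud_u+\psi_u\Big).$$
With $z_u=k-b_u\in[0,k]$, these identities give
$$P(A')-3k|A'|+\beta|U|=\sum_{u\in U}\Big[z_u\Big(2k+\frac{z_u+1}2-d_u\Big)+\psi_u\Big].\tag{10}$$

Fix $u$, drop the subscript, and let $\Delta\le k+1$ be the maximum degree of its graph on $U$. We claim that
$$\psi\ge z\big(d-\max\{k+1,\,2z+1\}\big).$$
We may assume $d\ge2z+1$. If $\Delta\le z+1$, then each edge is disjoint from at least $d-2z-1$ others, so $\psi\ge d(d-2z-1)/2\ge z(d-2z-1)$. If $\Delta\ge z+2$, fix a vertex of degree $\Delta$. At least $d-k-1$ edges avoid it, and each of them is disjoint from at least $\Delta-2\ge z$ edges through it. This proves the claim.

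It follows that each summand in (10) is at least
$$z\min\Big\{k+\frac{z-1}2,\ 2k-\frac{3z+1}2\Big\}\ge\frac{z(k-1)}2\ge\frac{kz}4.$$
The $t-t_0$ pairs added to $\mathcal C$ have codegree at most $3k+1$. Hence
$$\sum_{u\in U}z_u\ge(k-t_0)|U|-(t-t_0)(3k+1)\ge(k-t_0)(v-6k).$$
Combining this with (9) and (10), and using $2\beta\le36k^2$, we get
$$\begin{aligned}P(A)-L_1(|A|)&\ge\frac k4(k-t_0)(v-6k)-36k^2(t-t_0)-2\beta(k-t)\\&\ge\frac k4(k-t_0)(v-150k)\ge0.\end{aligned}$$
This contradicts the choice of $A$. ∎

### 5.4 The lower bound in Theorem 3(ii)

If $|A|>\alpha(v)$, then $P(A)>0$. So the next lemma completes the proof of Theorem 3. All congruences in it are modulo $4$.

**Lemma 10.** *Let $A$ have $v$ vertices, and suppose that $P(A)>0$ and $D:=P(A)-|A|+v\le3$. Then one of the following holds:*

- *$v\equiv1$, $|A|\le v+1$ and $D\ge2$;*
- *$v\equiv2$, $|A|\le v$ and $D=3$.*

*Proof.* Let $I$ be a largest conflict-free subfamily of $A$, regarded as a 3-graph on all $v$ vertices. Let $i$ be its number of isolated vertices, and let $d=v-|I|$ be the sum of the deficits of its components. Put $J=A\setminus I\ne\emptyset$. Each $e\in J$ conflicts with some number $w(e)\ge1$ of members of $I$, and
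$$D=d+\sum_{e\in J}(w(e)-1)+P(J)\le3.\tag{11}$$
In particular $d\le3$ and $w(e)+d\le4$. We also have:

$(*)$ If $d=3$, then $w(e)=1$ for all $e\in J$, $P(J)=0$, and distinct members of $J$ conflict with distinct members of $I$.

The last assertion holds because otherwise we could exchange one member of $I$ for two members of $J$.

Call the components of $I$ of type $K_4$ or $K_4^-$ *blocks*. No $e\in J$ lies inside a block. A block meeting $e$ in one vertex contributes at least $3$ to $w(e)+d$, and a block meeting $e$ in two vertices contributes at least $2$. So $e$ meets at most one block.

**Case 1: $I$ has no sunflower.** Then $v\equiv i$. Since $w(e)+d\le4$, every $e\in J$ consists of an isolated vertex and a pair in a block. Moreover $i\in\{1,2\}$ and $D\ge w(e)+d-1\ge i+1$. It remains to prove that $|A|=v-d+|J|\le v+2-i$.

If every block is a $K_4$, then $d=i$ and every $w(e)$ equals $2$. So (11) gives $|J|\le2$, as required.

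Otherwise $d\ge i+1$, and it suffices to show $|J|\le3$. Note that $w(e)=1$ exactly when the pair in $e$ contains the apex of a $K_4^-$.

- Suppose $d=2$. There is one isolated vertex and one $K_4^-$, so only three triples can have $w=1$. If $|J|\ge4$, then (11) forces $J$ to consist of these three and one triple with $w=2$, and forces $P(J)=0$. But that fourth triple conflicts with one of the three, a contradiction.
- Suppose $d=3$. Then all members of $J$ meet the same $K_4^-$. Indeed, for $i=2$ there is only one, and for $i=1$ this follows from $P(J)=0$. So $|J|\le3$ by $(*)$.

**Case 2: $I$ has a sunflower with $\ell$ edges.** It is unique, $d\in\{2,3\}$, $i\le1$, and $v\equiv\ell+2+i$.

No $e\in J$ meets a block. Otherwise the block and the deficit of the sunflower would contribute at least $4$ to $w(e)+d$, with equality only if $e$ has two vertices in the block. The third vertex of $e$ would then contribute one more, through a deficit or a conflict.

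Since $1\le w(e)\le4-d$, only two types of triple $e$ remain:

- an isolated vertex, a core vertex and a petal, with $w(e)=\ell-1$;
- a core vertex and two petals, with $w(e)=\ell-2$.

If $d=3$, then $(\ell,i)\in\{(2,1),(3,0),(3,1)\}$, so $v\equiv1$ or $2$. Here $D=3$, and $(*)$ gives $|J|\le3$. Thus $|A|\le v$.

If $d=2$, then $i=0$ and $\ell\in\{3,4\}$. For $\ell=4$ we have $v\equiv2$, and (11) gives $|J|=1$ and $D=3$. For $\ell=3$ we have $v\equiv1$ and $D\ge2$. The conflict graph of the six possible members of $J$ is then a 6-cycle, and $P(J)\le1$. Hence $|J|\le3$ and $|A|\le v+1$. ∎

### 5.5 Proof of Theorem 2

Note that $q\le v^2/160$. For the upper bound, place the Pasch-free minimizers from Section 5.2 in the parts of a balanced partition, using only the larger part when $n$ is odd. By (2), this gives exactly the stated value.

Theorem 3 gives $r(v,q)\le v^3/100$, so this value is less than $qc+m^5/4$. By Proposition 7 and (6), an optimal $H$ therefore equals $K(X,Y)\cup A\cup B$ for a balanced partition. Here $x=v$ and $a+b=q$.

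For even $n$, the lower bound follows at once from (2).

For odd $n$ we have $x=y+1$ and $f(x)-f(y)=3y(y-1)(v-4)$. So (2) gives
$$N(H)\ge qc+y(y-1)\big(3(v-4)b+r(v,q-b)\big).$$
By Theorem 3, consecutive values of $r(v,\cdot)$ in this range differ by at most $\max\{5,v/50\}<3(v-4)$. Hence $3(v-4)b+r(v,q-b)\ge r(v,q)$, as required. ∎

## 6. Proof of Theorem 4

**Bounds on $\sigma$.** The configuration $\Pi$ is a subgraph of the complete 3-partite 3-graph with parts of size two. Three applications of Cauchy–Schwarz give $t(G)\ge\rho(G)^8$, so $\sigma\le8$.

View the vertices and edges of $\Pi$ as the edges and triangles of the complete graph on four points. In a proper 2-colouring of $\Pi$, the colour classes are a four-cycle and a matching (6 ways) or two three-edge paths (12 ways). So large balanced complete bipartite 3-graphs have $\rho\to3/4$ and $t\to18/64$. This gives
$$\sigma\ge\frac{\log(32/9)}{\log(4/3)}>4.4.$$
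The weaker statement $\sigma>4$ is a case of a theorem of Conlon, Lee and Sidorenko [CLS].

**Lower bound on $g$.** Fix a small $\delta>0$ and let $q=\lfloor\delta\binom n3\rfloor$. We have $30\binom n7\sim n^7/168$ and
$$\frac{168}{n^7}\Big(qc+\frac98nq^2\Big)\longrightarrow\frac{35}{16}\delta+\frac{21}4\delta^2.$$
In (8), both parts have at least $n/3$ vertices, and one of $A,B$ has at least $q/2$ edges. That 3-graph has $\rho\ge\delta/3$. By the definition of $\sigma$, it contains $\Omega(\delta^\sigma n^6)-O(n^5)$ Pasch configurations. So (8) yields
$$g(\delta)\ge\tfrac{35}{16}\delta+\tfrac{21}4\delta^2+\Omega(\delta^\sigma).$$

**Upper bound on $g$.** We use tensor powers, as in [CLS, NS]. The power $G^\ell$ has vertex set $V(G)^\ell$, and three sequences form an edge if they do so in every coordinate. Both $\rho$ and $t$ are multiplicative.

Fix $\tau$ with $2<\tau<\sigma$. We first find a *regular* 3-graph $R$ with $t(R)\le\rho(R)^\tau$. Choose $G$ with $t(G)=\rho(G)^{\tau'}$ for some $\tau'>\tau$. Let $E=6|G|$ be its number of ordered edges, and let $\ell$ be a large multiple of $E$.

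Let $R$ be the subgraph of $G^\ell$ induced by the sequences in which each vertex $u$ occurs exactly $2\deg(u)\ell/E$ times. Permuting coordinates shows that $R$ is vertex-transitive. Any sequence of ordered edges of $G$ that uses each one $\ell/E$ times gives an ordered edge of $R$. So $R$ has at least $E^{\ell-o(\ell)}$ ordered edges. With $\lambda=|V(G)|^\ell/|V(R)|\ge1$, we get
$$\rho(R)\ge\lambda^3\rho(G)^{\ell+o(\ell)},\qquad t(R)\le\lambda^6\rho(G)^{\tau'\ell}.$$
Since $3\tau\ge6$ and $\tau'>\tau$, we have $t(R)\le\rho(R)^\tau$ for large $\ell$. Fix such an $R$.

Given a small $\delta$, let $k$ be the largest integer with $\rho(R)^k\ge4\delta$. Then $R^k$ is regular and
$$t(R^k)\le(4\delta/\rho(R))^\tau=O_\tau(\delta^\tau).$$
In each part of a balanced $K(X,Y)$, place a blow-up of $R^k$ with classes as equal as possible. Keep each edge of these blow-ups independently with probability $4\delta/\rho(R)^k$.

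With probability tending to one as $n\to\infty$, every vertex has degree $(2\delta+o(1))m^2$ inside its part. Each part then has $(\frac23\delta+o(1))m^3$ edges, at most $(2\delta^2+o(1))m^5$ conflicts, and $O_\tau(\delta^\tau n^6)$ Pasch configurations.

Changing $o(n^3)$ edges makes the total exactly $p(n)+q$, and changes the number of Fano planes by $o(n^7)$. By (2),
$$g(\delta)\le\tfrac{35}{16}\delta+\tfrac{21}4\delta^2+O_\tau(\delta^\tau).$$
Since $\tau<\sigma$ was arbitrary, Theorem 4 follows. ∎

## 7. Concluding remarks

The bound $g(\delta)\ge\frac{35}{16}\delta+\frac{21}4\delta^2$ does not hold for all $\delta$. Split the vertices into three equal parts and take all triples not contained in a part, so that $\delta=5/36$. The Fano plane has $6(21+42+84)=882$ proper 3-colourings, counted by the class sizes $(4,2,1)$, $(3,3,1)$ and $(3,2,2)$. Thus $g(5/36)\le882/3^7<0.404$, whereas the quadratic exceeds $0.405$.

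Our proof does not give an explicit $\varepsilon$ in Theorem 1. We leave open whether the linear bound $h(n,q)\ge q\,c(n)$ holds for every $q\le\binom n3-p(n)$. By Theorem 4, determining $g$ exactly near $0$ would also determine the Sidorenko exponent of the Pasch configuration.
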